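\documentclass[leqno,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\uDisc}{\underline{\operatorname{Disc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\hsum}{\sideset{}{^{\oplus}}\sum}

\begin{document}
\title{Discrete series with hidden symmetry:\\ an elementary proof of the double fibration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
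\maketitle

\begin{abstract}
Let $X$ be a real spherical homogeneous space of a reductive group $G'$, and suppose that the action extends to a larger reductive group $G$. Kobayashi's double fibration theorem says that the discrete series of $G'$ on $X$ has finite multiplicities and can be found in two ways:
\begin{enumerate}
\item[$\bullet$] by restricting the discrete series of $G$ on $X$;
\item[$\bullet$] by inducing the discrete series of the fiber of an equivariant fibration of $X$.
\end{enumerate}
We give a short proof of the whole theorem. Finiteness comes from applying Newton's identities to the lowest Taylor term of an eigenfunction at one point. Both descriptions then follow from one counting lemma, without direct integrals. We also discuss discretely decomposable restrictions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The space form $SO_0(8,8)/SO_0(7,8)$ is homogeneous under the much smaller group $Spin(1,8)$. This subgroup preserves a fibration by $7$-spheres over hyperbolic $8$-space. Kobayashi \cite{K17} computed branching laws for $SO_0(8,8)\downarrow Spin(1,8)$ by comparing the two group actions with this fibration.

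The general situation is a space $X=G/H=G'/H'$ with $G'\subset G$, and an intermediate group $H'\subset L'\subset G'$, which gives a fibration
\[
F=L'/H'\longrightarrow X\longrightarrow Y=G'/L'.
\]
The basic theorem of \cite{K17} (Theorem 2.10 there, Theorem \ref{thm:main} below) assumes that $X$ is real spherical for $G'$. Its content is:
\begin{enumerate}
\item[(I)] (finiteness) every irreducible unitary representation of $G'$ has finite multiplicity in $L^2(X)$;
\item[(II)] (exhaustion) neither the continuous spectrum of $G$ on $X$ nor that of $L'$ on $F$ contributes to the discrete spectrum of $G'$ on $X$.
\end{enumerate}
In the multiplicity-free case this yields a double fibration of the discrete series for $G'/H'$. The compact case of that fibration underlies the results on invariant differential operators announced in \cite[Sect.~3]{K17}. Those are the subject of \cite{KK19} and are not treated here.

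In \cite{K17}, statement (I) is quoted from Kobayashi--Oshima \cite{KO}, whose proof uses hyperfunction boundary values. Kr\"otz and Schlichtkrull \cite{KS} proved it by means of the local structure theorem and differential equations with regular singularities. There is also an algebraic route, which shows that Harish-Chandra modules are finitely generated over a suitable stabilizer; see Yamashita \cite{Y} and Aizenbud--Gourevitch--Kr\"otz--Liu \cite[Sect.~4.2]{AGKL}. For early work on the finiteness question see also Bien \cite{B}. Statement (II) is obtained in \cite[Sect.~2.4]{K17} by subdividing a direct integral over the unitary dual of $L'$, and by quoting \cite{K93} for the group $G$.

Our proof has the following scheme:
\begin{alignat*}{2}
\text{real sphericity}
&\Longrightarrow \text{eigenfunctions vanish to bounded order at one point}
&\quad&\text{(Lemmas \ref{lem:ideal}, \ref{lem:order})}\\
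&\Longrightarrow \text{(I)} &&\text{(Proposition \ref{prop:finite})}\\
&\Longrightarrow \text{(II), for $G$ and $L'$ at once} &&\text{(Lemma \ref{lem:count}).}
\end{alignat*}
Beyond the Peter--Weyl theorem and the Iwasawa decomposition, it uses only the three textbook results in Fact \ref{fact:tools}. It needs no asymptotic expansions, Harish-Chandra isomorphism, admissibility theorem or associated varieties. Nor does it need measures on unitary duals or the type I property. Remarks \ref{rem:count} and \ref{rem:credit} identify the ideas taken from earlier work.

Sections \ref{sec:double} and \ref{sec:finite} contain the complete proof. Section \ref{sec:branch} is an independent complement on discretely decomposable restrictions.

\section{Discrete spectrum of a space with hidden symmetry}
\label{sec:double}

\subsection{Setting and preliminaries}

We use the following properties of a real reductive group $G$. Its Lie algebra $\fr g$ is realized in some $\fr{gl}(n,\mathbb R)$ and is stable under transposition. In the decomposition $\fr g=\fr k+\fr p$ into skew-symmetric and symmetric matrices, $\fr k$ is the Lie algebra of a compact subgroup $K$ which meets every component of $G$. Each $\Ad(g)$ is conjugation by a complex matrix. These properties hold for the groups of \cite[Sect.~2.1]{W} and for groups of Harish-Chandra class. A homogeneous space of $G$ is \emph{real spherical} if a minimal parabolic subgroup has an open orbit in it.

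\begin{setting}\label{set}
Let $G'$ and $H$ be closed reductive subgroups of a real reductive group $G$, with $G'$ transitive on $X=G/H$. Put $H'=G'\cap H$, and let $L'$ be any closed subgroup with $H'\subset L'\subset G'$.
\end{setting}

Since $G$ and $H$ are unimodular, $X$ has a $G$-invariant measure. We write $\Ind$ for unitary induction and set
\[
L^2(L'/H')=\Ind_{H'}^{L'}\mathbf 1,\qquad L^2(G'/L',\tau)=\Ind_{L'}^{G'}\tau .
\]
Thus half-densities are understood if $L'$ is not unimodular.

A unitary representation $\Pi$ of any group splits as $\Pi_d\oplus\Pi_c$, where $\Pi_d$ is a Hilbert sum of irreducible representations and $\Pi_c$ has no irreducible subrepresentation. For irreducible unitary $\vartheta$, let $[\Pi:\vartheta]\in\mathbb N\cup\{\infty\}$ be the dimension of the space $\Hom(\vartheta,\Pi)$ of bounded intertwining operators. Then
\begin{equation}\label{eq:add}
\Bigl[\,\hsum_i\Pi_i:\vartheta\Bigr]=\sum_i[\Pi_i:\vartheta],
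\qquad
\Bigl(\,\hsum_i\Pi_i\Bigr)_d=\hsum_i(\Pi_i)_d .
\end{equation}
The first formula holds because the space of intertwiners lies between the direct sum and the direct product of the spaces $\Hom(\vartheta,\Pi_i)$. The second follows by applying the first to the $(\Pi_i)_c$.

We denote by $\Disc(\Pi)$ the set of classes $\vartheta$ with $[\Pi:\vartheta]>0$, and by $\uDisc(\Pi)$ the corresponding multiset. As in \cite{K17}, we drop the symbol $L^2$ and write $\Disc(G/H)$, $\Disc(G'/L',\tau)$, and so on.

\begin{fact}\label{fact:tools}
\begin{enumerate}
\item[{\rm(1)}] {\rm(Segal; see \cite[Sect.~1.6]{W})} An $\Ad(G)$-invariant element of the enveloping algebra $U(\fr g)$ acts by a scalar on the smooth vectors of an irreducible unitary representation of $G$.
\item[{\rm(2)}] {\rm(see \cite[Thm.~8.6.1]{Ho})} A distribution annihilated by an elliptic operator with real analytic coefficients is real analytic.
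\item[{\rm(3)}] {\rm(Mackey; see \cite[Ch.~6]{F})} Unitary induction preserves equivalence and Hilbert sums, and $\Ind_{L'}^{G'}\Ind_{H'}^{L'}\simeq\Ind_{H'}^{G'}$ for closed subgroups $H'\subset L'\subset G'$.
\end{enumerate}
\end{fact}

\subsection{The double fibration}

\begin{theorem}[{Kobayashi \cite[Thm.~2.10]{K17}}]\label{thm:main}
In Setting \ref{set}, suppose that $X$ is real spherical for $G'$.
\begin{enumerate}
\item[{\rm(1)}] All multiplicities in $\uDisc(G'/H')$ are finite.
\item[{\rm(2)}] As unitary representations of $G'$,
\begin{alignat*}{2}
L^2(G'/H')_d
&\simeq\hsum_{\pi\in\uDisc(G/H)}(\pi|_{G'})_d
&&\simeq\hsum_{\pi\in\uDisc(G/H)}\ \hsum_{\vartheta\in\uDisc(\pi|_{G'})}\vartheta\\
&\simeq\hsum_{\tau\in\uDisc(L'/H')}L^2(G'/L',\tau)_d
&&\simeq\hsum_{\tau\in\uDisc(L'/H')}\ \hsum_{\vartheta\in\uDisc(G'/L',\tau)}\vartheta .
\end{alignat*}
\item[{\rm(3)}] If $\uDisc(G'/H')$ is multiplicity-free, there are canonical maps
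\[
\Disc(G/H)\xleftarrow{\ \mathcal K_1\ }\Disc(G'/H')\xrightarrow{\ \mathcal K_2\ }\Disc(L'/H')
\]
with $\mathcal K_1^{-1}(\pi)=\Disc(\pi|_{G'})$ and $\mathcal K_2^{-1}(\tau)=\Disc(G'/L',\tau)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

Part (1) is Proposition \ref{prop:finite} for the group $G'$, which we prove independently in the next section. The rest depends on the following lemma.

\begin{lemma}\label{lem:count}
Let $\Pi$ be a unitary representation of any group. Let $m$ assign a nonnegative integer to each closed invariant subspace, additively on orthogonal Hilbert sums. Then $m(\Pi_c)=0$.
\end{lemma}

\begin{proof}
Take a maximal family of mutually orthogonal nonzero closed invariant subspaces of $\Pi_c$ on which $m$ vanishes. Let $E$ be the orthogonal complement of their sum in $\Pi_c$. Then $m(\Pi_c)=m(E)$, and $m$ is positive on every nonzero closed invariant subspace of $E$. If $E\ne0$, choose such a subspace with $m$ least. It cannot split into two nonzero invariant summands, so it is irreducible. This is impossible in $\Pi_c$. Hence $E=0$.
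\end{proof}

To prove (2), consider either of the following choices of a representation $\Pi$ and an operation $\Phi$ on its subrepresentations:
\begin{alignat*}{2}
&\Pi=L^2(G/H)\ \text{ for the group }G, &\qquad&\Phi(E)=E|_{G'};\\
&\Pi=L^2(L'/H')\ \text{ for the group }L', &&\Phi(E)=\Ind_{L'}^{G'}E .
\end{alignat*}
In both cases $\Phi$ preserves Hilbert sums and $\Phi(\Pi)\simeq L^2(G'/H')$. This is clear in the first case and is Fact \ref{fact:tools}(3) in the second.

Let $\vartheta$ be an irreducible unitary representation of $G'$. The function $m(E)=[\Phi(E):\vartheta]$ is additive by \eqref{eq:add} and finite by (1). Lemma \ref{lem:count} gives $[\Phi(\Pi_c):\vartheta]=0$. As $\vartheta$ is arbitrary, $\Phi(\Pi_c)_d=0$, and \eqref{eq:add} yields
\[
L^2(G'/H')_d\simeq\Phi(\Pi_d)_d\simeq\hsum_{\sigma\in\uDisc(\Pi)}\Phi(\sigma)_d .
\]
This proves both lines of (2).

In particular, $\Disc(G'/H')$ is the union of the sets $\Disc(\Phi(\sigma))$ for $\sigma\in\Disc(\Pi)$. An element of two of these sets has multiplicity at least two. Under the hypothesis of (3) the union is therefore disjoint. Sending the elements of $\Disc(\Phi(\sigma))$ to $\sigma$ defines $\mathcal K_1$ in the first case and $\mathcal K_2$ in the second. \qed

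\begin{remark}\label{rem:count}
The principle that a contribution from the continuous spectrum would force infinite multiplicity is taken from \cite[Sect.~2.4]{K17}. Lemma \ref{lem:count} obtains it without decomposing $\Pi_c$. For this reason it treats $G$ and $L'$ together, and does not need $L'$ to be reductive, as is assumed in the argument given there.
\end{remark}

\section{Finite multiplicities by Taylor expansion}
\label{sec:finite}

Only one group occurs in this section, and we call it $G$.

\begin{proposition}\label{prop:finite}
Let $X$ be a real spherical homogeneous space of a real reductive group $G$, with an invariant measure. Then $[L^2(X):\vartheta]<\infty$ for every irreducible unitary representation $\vartheta$ of $G$.
\end{proposition}

\subsection{Choice of a base point}

Let $\{e_i\}$ and $\{e^i\}$ be dual bases of $\fr g$ for the trace form. For $j\ge1$, consider the Gelfand element
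\[
z_j=\sum_{i_1,\dots,i_j}\tr(e^{i_1}\cdots e^{i_j})\,e_{i_1}\cdots e_{i_j}\ \in U(\fr g).
\]
It is independent of the basis, and it is $\Ad(G)$-invariant because conjugation preserves traces. The same formula defines its symbol $s_j$ in the symmetric algebra $S(\fr g)$. If the trace form is used to view $S(\fr g)$ as the polynomial functions on $\fr g$, then $s_j(Z)=\tr Z^j$.

For a subspace $\fr u\subset\fr g$, let $I(\fr u)$ be the ideal of $S(\fr g)$ generated by $\fr k$, $\fr u$ and $s_1,\dots,s_n$. Write $\fr h_x$ for the Lie algebra of the stabilizer of $x\in X$, and put $d=n^2$.

\begin{lemma}\label{lem:ideal}
There is a point $x\in X$ such that $I(\fr h_x)\supset S^d(\fr g)$.
\end{lemma}

\begin{proof}
Let $\fr a$ be maximal abelian in $\fr p$. After an orthogonal change of coordinates, $\fr a$ consists of diagonal matrices. Write $\fr g=\bar{\fr n}\oplus\Lie(P)$, where $P$ is a minimal parabolic subgroup with $\Lie(P)=\fr m+\fr a+\fr n$.

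We first show that $I(\bar{\fr n})\supset S^d(\fr g)$. By the Iwasawa decomposition, $\fr k+\bar{\fr n}$ is the orthogonal complement of $\fr a$. So $S(\fr g)/I(\bar{\fr n})$ is the ring of polynomials on $\fr a$ modulo the power sums
\[
\lambda_1^j+\dots+\lambda_n^j\qquad(1\le j\le n)
\]
of the diagonal entries $\lambda_i$. Newton's identities give $\prod_i(t-\lambda_i)=t^n$ over this ring, whence $\lambda_i^n=0$. The $\lambda_i$ span $\fr a^*$, and every monomial of degree $n^2$ in them is divisible by some $\lambda_i^n$. This proves the inclusion.

The degree $d$ part of $I(\fr u)$ is spanned by finitely many vectors which depend continuously on a basis of $\fr u$. Hence $I(\fr u)\supset S^d(\fr g)$ for all $\fr u$ near $\bar{\fr n}$ in the Grassmannian. It remains to find such a $\fr u$ inside some $\fr h_x$.

Take $x_0$ in an open $P$-orbit, so that $\fr g=\fr h_{x_0}+\Lie(P)$. Then $\fr h_{x_0}$ contains the graph of a linear map $\psi:\bar{\fr n}\to\Lie(P)$. Put $a_t=\exp tZ$, where $Z\in\fr a$ is chosen so that the eigenvalues of $\operatorname{ad}Z$ are positive on $\bar{\fr n}$ and nonpositive on $\Lie(P)$. The algebra $\fr h_{a_tx_0}$ contains the graph of $\Ad(a_t)\,\psi\,\Ad(a_t)^{-1}$, and this map tends to $0$ as $t\to+\infty$. So $x=a_tx_0$ works for large $t$.
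\end{proof}

\subsection{Order of vanishing}

Fix $x$ as in Lemma \ref{lem:ideal}. The algebra $U(\fr g)$ acts on functions and distributions on $X$ through the regular representation.

\begin{lemma}\label{lem:order}
Let $f:X\to\mathbb C^r$ be smooth. Suppose that for each $u\in\fr k\cup\{z_1,\dots,z_n\}$ there is a constant matrix $A_u$ with $uf=A_uf$. If the derivatives of $f$ of order $<d$ vanish at $x$, then all its derivatives vanish at $x$.
\end{lemma}

\begin{proof}
Suppose not. Put $\varphi(g)=f(g^{-1}x)$, and use exponential coordinates near $e\in G$. Since $g\mapsto g^{-1}x$ is a submersion, the Taylor series of $\varphi$ has a lowest nonzero homogeneous term $q$, of degree $\ell\ge d$. Let $s\mapsto s(\partial)$ be the action of $S(\fr g)$ by differential operators with constant coefficients on $\fr g$.

Let $D$ be a differential operator of order $j$ with smooth coefficients, whose principal part at the origin is $s(\partial)$. Then
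\begin{equation}\label{eq:lead}
D\varphi=0\quad\Longrightarrow\quad s(\partial)q=0 .
\end{equation}
This is trivial for $j>\ell$. For $j\le\ell$, the polynomial $s(\partial)q$ is the Taylor term of $D\varphi$ of degree $\ell-j$.

The hypothesis says that $\varphi$ is annihilated by $R(u)-A_u$, where $R(u)$ is the left-invariant operator on $G$ defined by $u$. Also, $\varphi$ is left-invariant under the stabilizer of $x$, so it is annihilated by the right-invariant vector fields defined by $\fr h_x$. By \eqref{eq:lead}, $q$ is annihilated by $\fr k$, by $s_1,\dots,s_n$ and by $\fr h_x$. It is therefore annihilated by $I(\fr h_x)$, which contains $S^\ell(\fr g)$. But a nonzero polynomial of degree $\ell$ has a nonzero derivative of order $\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}

The $K$-isotypic components of a smooth vector of $\vartheta$ are smooth and $K$-finite. By the Peter--Weyl theorem, the smooth vectors thus contain a finite-dimensional irreducible $K$-module $W$. Fix a basis $w_1,\dots,w_r$ of $W$, and put
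\[
f_T=(Tw_1,\dots,Tw_r)\qquad\text{for }T\in\Hom_G(\vartheta,L^2(X)).
\]
For $u\in U(\fr g)$ and $w\in W$ we have $u(Tw)=T(uw)$ as distributions. The space $W$ is stable under $\fr k$, and the $z_j$ act on it by scalars by Fact \ref{fact:tools}(1). So $f_T$ satisfies the equations of Lemma \ref{lem:order}.

Next, $f_T$ is real analytic. To see this, take bases $\{\xi_i\}$ of $\fr p$ and $\{\eta_i\}$ of $\fr k$, orthonormal for the trace form and for its negative, respectively. The element
\[
\Delta=\sum\xi_i^2+\sum\eta_i^2=z_2+2\sum\eta_i^2
\]
acts on $W$ by a scalar, by Schur's lemma for $K$. It is elliptic on $X$, because $\fr g$ spans every tangent space. Hence Fact \ref{fact:tools}(2) applies to each $Tw_i$.

Suppose that the derivatives of $f_T$ of order $<d$ vanish at $x$. By Lemma \ref{lem:order} and analyticity, $f_T$ vanishes on the component of $X$ containing $x$. Its zero set is $K$-stable and $K$ permutes the components transitively, so $f_T=0$. Thus $\ker T\supset W$, and $T=0$ because $\vartheta$ is irreducible.

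The linear map sending $T$ to the $(d-1)$-jet of $f_T$ at $x$ is therefore injective, and
\[
[L^2(X):\vartheta]\le\binom{\dim X+d-1}{\dim X}\dim W<\infty .
\]
This proves Proposition \ref{prop:finite} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:credit}
Lemma \ref{lem:ideal} expresses that no nonzero nilpotent element of $\fr p_{\mathbb C}$ is orthogonal to $\fr h_x$. Conditions of this kind are the basis of Yamashita's criteria \cite{Y}. Moving the base point far out along $\fr a$ is also a known device; see \cite[Sect.~5]{KS}, where it gives a decomposition of $U(\fr g)$ that is used in \cite{AGKL}. These are the closest earlier arguments, and we claim neither idea. The saving comes from \eqref{eq:lead}, which puts all the algebra in $S(\fr g)$ at once. No filtered module or induction in $U(\fr g)$ is needed, and Newton's identities replace the invariant theory. The use of $\Delta$ is Harish-Chandra's. Bounding a multiplicity by an order of vanishing is familiar from eigenvalue problems on surfaces \cite{C}.
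\end{remark}

\section{A complement on branching laws}
\label{sec:branch}

The fiber $\mathcal K_1^{-1}(\pi)$ gives the entire branching law of $\pi$ when $\pi|_{G'}$ has no continuous part. In \cite[Thm.~5.1]{K17}, this property is derived for compact $F$ and $G'_{\mathbb C}$-spherical $X_{\mathbb C}$, using the case-by-case results of \cite{KK19}. For compact $H'$ see also Kassel--Kobayashi \cite{KK25} and Mehdi--Olbrich \cite{MO}, which likewise use classification. We point out a direct argument in two cases.

In Setting \ref{set}, change the base point $o=eH$ if necessary, so that one Cartan involution of $G$ preserves both $G'$ and $H$. Put $K'=K\cap G'$. Let $c(K)$ and $c(K')$ be the least codimensions of orbits of $K$ and $K'$ in $X$.

\begin{theorem}\label{thm:adm}
Suppose that one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $X$ is real spherical for $G'$, and $H'$ is compact;
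\item[{\rm(b)}] $c(K')\le1$.
\end{enumerate}
Then every irreducible $(\fr g,K)$-module $V$ which is a subquotient of $\mathcal D'(X)$ contains each $K'$-type with finite multiplicity.
\end{theorem}

Finiteness of the $K'$-multiplicities implies that $V$ is discretely decomposable as a $(\fr g',K')$-module \cite[Sect.~1]{K98}. For a unitary representation, it implies that the restriction to $G'$ is a Hilbert sum of irreducibles with finite multiplicities \cite[Sect.~1]{K94}.

\begin{proof}
We first show that $c(K)=c(K')$. The inequality $c(K)\le c(K')$ is clear. Put
\[
\fr s=\fr p\cap\fr h^\perp\simeq\fr p/(\fr p\cap\fr h)\simeq\fr p'/(\fr p'\cap\fr h').
\]
This is the normal space at $o$ to both $Ko$ and $K'o$. By the slice theorem and the density of principal orbits \cite[Chs.~IV, VI]{Br}, $c(K)$ and $c(K')$ are the least codimensions of orbits of $K\cap H$ and $K'\cap H$ in $\fr s$. Each is zero exactly when $\fr s=0$. This settles case (b).

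In case (a), we can choose an Iwasawa decomposition $\fr g'=\fr k'+\fr a'+\fr n'$ with $\fr g'=\fr h'+\fr m'+\fr a'+\fr n'$. As $\fr h'\subset\fr k'$, this gives $\fr k'=\fr h'+\fr m'$. For regular $Z\in\fr a'$, the space $[\fr h',Z]=[\fr k',Z]$ has codimension $\dim\fr a'$ in $\fr p'\simeq\fr s$. Hence $c(K')\le\dim\fr a'$.

Now extend a maximal abelian subspace $\fr a_H$ of $\fr p\cap\fr h$ to a maximal abelian subspace $\fr a=\fr a_H\oplus\fr b$ of $\fr p$, the sum being orthogonal. The projection to $\fr p\cap\fr h$ of an element of $\fr b$ commutes with $\fr a_H$ and is orthogonal to it, so it is zero. Thus $\fr b\subset\fr s$. The $(K\cap H)$-invariant polynomial map $Z\mapsto(\tr Z^j)_{1\le j\le n}$ has finite fibers on $\fr b$. Its generic rank on $\fr s$ is therefore at least $\dim\fr b$, and so $c(K)\ge\dim\fr b$.

Choose $k\in K$ with $\Ad(k)\fr a'\subset\fr a$. The stabilizer of $k^{-1}o$ in $G'$ is compact, so $\Ad(k)\fr a'\cap\fr a_H=0$, as in the properness criterion of \cite{K89}. We obtain
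\[
c(K')\le\dim\fr a'\le\dim\fr b\le c(K).
\]

In both cases, then, the identity components of $K$ and $K'$ have the same orbit through each point of a dense subset of $X$. By compactness this holds at every point. In particular, a principal $K$-orbit $K/M$ is a finite union of $K'$-orbits. By Frobenius reciprocity, a given $K'$-type has finite multiplicity in $C^\infty(K/M)$. It thus occurs in only finitely many $K$-types with a nonzero $M$-fixed vector.

Every $K$-type of $V$ has such a vector. Indeed, its dual occurs in $C_c^\infty(X)$, and the orbits isomorphic to $K/M$ fill a dense subset of $X$. Finally, each $K$-type has finite multiplicity in an irreducible $(\fr g,K)$-module \cite[Ch.~3]{W}. The theorem follows.
\end{proof}

\begin{remark}
Condition (b) holds for every entry of \cite[Table~4.3]{K17} with $F$ compact. In each row of \cite[Table~4.1]{K17}, the compact form $H'_U$ is transitive on the unit sphere of $\fr g'_U/\fr l'_U$: it contains $U(k)$, $SU(k)$, $Sp(k)$, $G_2$ or $Spin(7)$ in its usual transitive action. If $F$ is compact, then $\fr s\simeq\fr p'/(\fr p'\cap\fr l')$. For nonzero $Z$ in this space, $[\fr h',Z]$ is the hyperplane of $\fr g'/\fr l'$ orthogonal to $Z$. Its $\fr p'$-component $[\fr k'\cap\fr h',Z]$ therefore has codimension one in $\fr s$. We do not claim a proof of \cite[Thm.~5.1]{K17} for triples outside that table with $H'$ noncompact.
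\end{remark}

\begin{thebibliography}{99}

\bibitem{AGKL}
A. Aizenbud, D. Gourevitch, B. Kr\"otz, G. Liu,
\textit{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture},
Math. Z. \textbf{283} (2016); arXiv:1403.5917.

\bibitem{B}
F. Bien,
\textit{Orbits, multiplicities and differential operators},
Contemp. Math. \textbf{145} (1993), pp.~199--227.

\bibitem{Br}
G. E. Bredon,
\textit{Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{C}
S.-Y. Cheng,
\textit{Eigenfunctions and nodal sets},
Comment. Math. Helv. \textbf{51} (1976), pp.~43--55.

\bibitem{F}
G. B. Folland,
\textit{A Course in Abstract Harmonic Analysis},
CRC Press, 1995.

\bibitem{Ho}
L. H\"ormander,
\textit{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{KK19}
F. Kassel, T. Kobayashi,
\textit{Invariant differential operators on spherical homogeneous spaces with overgroups},
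J. Lie Theory \textbf{29} (2019); arXiv:1810.02803.

\bibitem{KK25}
F. Kassel, T. Kobayashi,
\textit{Spectral analysis on standard locally homogeneous spaces},
arXiv:1912.12601.

\bibitem{K89}
T. Kobayashi,
\textit{Proper action on a homogeneous space of reductive type},
Math. Ann. \textbf{285} (1989), pp.~249--263.

\bibitem{K93}
T. Kobayashi,
\textit{The restriction of $A_{\fr q}(\lambda)$ to reductive subgroups},
Proc. Japan Acad. \textbf{69} (1993), pp.~262--267.

\bibitem{K94}
T. Kobayashi,
\textit{Discrete decomposability of the restriction of $A_{\fr q}(\lambda)$ with respect to reductive subgroups and its applications},
Invent. Math. \textbf{117} (1994), pp.~181--205.

\bibitem{K98}
T. Kobayashi,
\textit{Discrete decomposability of the restriction of $A_{\fr q}(\lambda)$ with respect to reductive subgroups III},
Invent. Math. \textbf{131} (1998), pp.~229--256.

\bibitem{K17}
T. Kobayashi,
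\textit{Global analysis by hidden symmetry},
Progr. Math. \textbf{323} (2017); arXiv:1608.08356.

\bibitem{KO}
T. Kobayashi, T. Oshima,
\textit{Finite multiplicity theorems for induction and restriction},
Adv. Math. \textbf{248} (2013), pp.~921--944.

\bibitem{KS}
B. Kr\"otz, H. Schlichtkrull,
\textit{Multiplicity bounds and the subrepresentation theorem for real spherical spaces},
Trans. Amer. Math. Soc. \textbf{368} (2016), pp.~2749--2762.

\bibitem{MO}
S. Mehdi, M. Olbrich,
\textit{Harmonic analysis on compact standard quotients of non-Riemannian semisimple symmetric spaces},
arXiv:2607.25528.

\bibitem{W}
N. R. Wallach,
\textit{Real Reductive Groups I},
Academic Press, 1988.

\bibitem{Y}
H. Yamashita,
\textit{Criteria for the finiteness of restriction of $U(\fr g)$-modules to subalgebras and applications to Harish-Chandra modules},
J. Funct. Anal. \textbf{121} (1994), pp.~296--329.

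\end{thebibliography}
\end{document}
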